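\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\title[Elliptic biorthogonal functions of type $A$]{Vertex-IRF
transformations and elliptic biorthogonal functions of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct symmetric elliptic functions on the maximal torus of
$\mathrm{SL}(N)$ that are biorthogonal with respect to Spiridonov's type II
elliptic beta integral for the root system $A_{N-1}$. They solve difference
equations given by minors of the elliptic vertex-IRF transformation. For even
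$N$ we prove a duality between the geometric and the spectral variable, and a
product formula for the quadratic norms. The family has one more parameter than
Rains' $BC_n$ biorthogonal functions, and for $N=2n$ it contains them as a
special case.
\end{abstract}

\maketitle

\section{Introduction}

Koornwinder \cite{Koo} discovered that Askey-Wilson polynomials govern harmonic
analysis on the $\mathrm{SL}(2)$ quantum group relative to twisted primitive
elements. Koelink and Rosengren \cite{KR} met the same polynomials on the
$\mathrm{SL}(2)$ dynamical quantum group. Stokman \cite{St} explained the
coincidence, building on Rosengren's observation that a {\it vertex-IRF
transformation} diagonalizes the twisted primitive elements. This circle of
ideas extends to the elliptic level, where it produces the $6j$-symbols of
Frenkel and Turaev \cite{FT}, see \cite{Ro}. The interpretations of
multivariable Askey-Wilson polynomials in \cite{NDS} and \cite{OS} are
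trigonometric and do not involve such a transformation. In this paper we start
from the elliptic vertex-IRF transformation for $\mathrm{SL}(N)$, and we show
that it leads to a new family of special functions.

The $BC_n$ biorthogonal functions of Rains \cite{R1}, \cite{R2} (see also
\cite{CG}) are the elliptic generalization of the Koornwinder polynomials
\cite{K}. They have the Koornwinder and the ordinary Macdonald polynomials as
limits, and their weight function is the integrand of the type II elliptic beta
integral of van Diejen and Spiridonov \cite{DSp}. There is a second type II
integral, attached to the root system $A_{N-1}$. It was found by Spiridonov
\cite{Sp} as an extension of a $q$-beta integral of Gustafson \cite{G}. After a
rescaling of the variables its integrand is
\begin{equation}\label{weight}
\Delta(x)=\prod_{1\leq i<j\leq N}
\frac{\Gamma(tx_ix_j,\,t/x_ix_j)}{\Gamma(x_i/x_j,\,x_j/x_i)}
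\prod_{i=1}^N\Gamma(a_1x_i,\,a_2x_i,\,a_3x_i,\,a_4/x_i,\,b/x_i,\,b'/x_i),
\end{equation}
where $\Gamma$ is the elliptic gamma function, $x_1\cdots x_N=X$ is fixed, and
\begin{equation}\label{balance}
t^{2N-4}a_1a_2a_3a_4bb'=pq.
\end{equation}
To our knowledge no biorthogonal system was known for this weight function for
general $N$.

In \S 2 we introduce difference operators on symmetric theta functions of type
$A_{N-1}$. They are minors of Hasegawa's \cite{H} $L$-operator, which is built
from the vertex-IRF transformation. Their essential property is that they act
triangularly on certain grids labeled by partitions.

In \S 3 we use these operators to construct, for every $N\geq2$, a biorthogonal
system $R_\lambda,R'_\lambda$ for \eqref{weight}, labeled by the partitions with
at most $N-1$ parts. We also obtain its difference equations and its discrete
biorthogonality relations (Theorem \ref{main1}, Proposition \ref{discrete}).
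In \S 4 we prove for even $N$ the analogues of Macdonald's duality and norm
conjectures (Theorem \ref{main2}). For odd $N$ we only prove that the norms are
nonzero.

The parameter $X$ has no counterpart in the $BC_n$ theory. We show in \S 5 that
for $N=2n$ and $X=t^{-n}$ the functions $R_\lambda$ restrict, on a subtorus of
dimension $n$, to Rains' functions with all their parameters free
(Theorem \ref{main3}). Thus the $BC_n$ theory is a special case of a theory of
type $A_{2n-1}$, and its difference operators come from a vertex-IRF
transformation in every rank.

The methods owe much to Rains \cite{R1}, \cite{R2}. The use of pairs of first
order operators, of interpolation functions, and of the pairing of two
interpolation functions is adapted from his treatment of $BC_n$. The derivation
of the norms from duality and a finite orthogonality relation is familiar from
the $q$-Racah polynomials, cf.\ \cite{DSt}. The shape of the operators, and the
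specialization in \S 5, were suggested by the $\mathrm{SU}(N)$ gauge theory with
two antisymmetric and four fundamental hypermultiplets, cf.\ \cite{CD}. No
result from physics is used.

\section{Difference operators and vertex-IRF transformations}

We fix $N\geq 2$ and write $r=N-1$. Let $0<|p|,|q|<1$ and $t\in\C^*$, and choose
a square root $q^{1/2}$. Parameters, including $p,q,t$ and $X$, are called
{\it generic} if they lie outside a countable union of proper analytic subsets
of the parameter variety under consideration. They are taken to be generic
unless stated otherwise.

\subsection{Symmetric theta functions}
We use the notation
\[
\theta(z)=\prod_{j\geq0}(1-p^jz)(1-p^{j+1}/z),\qquad
\Gamma(z)=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad
(z)_k=\frac{\Gamma(q^kz)}{\Gamma(z)}
\]
for $k\in\Z$. Several arguments stand for a product. One has
\[
\theta(pz)=\theta(1/z)=-z^{-1}\theta(z),\qquad \theta(p/z)=\theta(z),\qquad
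\Gamma(qz)=\theta(z)\Gamma(z),
\]
so $(z)_k=\theta(z,qz,\ldots,q^{k-1}z)$ and $(z)_{-k}=1/(q^{-k}z)_k$ for
$k\geq0$. The function $1/\Gamma(z,1/z)$ is holomorphic on $\C^*$ and divisible
by $\theta(z)$.

For $X\in\C^*$ let $T_X=\{x\in(\C^*)^N\,|\,x_1\cdots x_N=X\}$. Let $\Theta_m(X)$
be the space of symmetric holomorphic functions on $T_X$ with
\begin{equation}\label{level}
F(px_1,x_2/p,x_3,\ldots,x_N)=(x_2/px_1)^mF(x).
\end{equation}
For example, $\ell_c(x)=\prod_i\theta(x_i/c)$ lies in $\Theta_1(X)$, and it is a
constant multiple of $\prod_i\theta(c/x_i)$. We write partitions in
{\it increasing} order,
\[
\Lambda=\{\mu\in\Z^r\,|\,0\leq\mu_1\leq\cdots\leq\mu_r\},\qquad
\Lambda_m=\{\mu\in\Lambda\,|\,\mu_r\leq m\},
\]
with the convention $\mu_0=0$. We write $\nu\leq\mu$ if $\nu_i\leq\mu_i$ for all
$i$. The dimension of $\Theta_m(X)$ is the number of dominant weights of level
$m$, see \cite{L}, which is $\binom{m+r}{r}=\#\Lambda_m$.

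A {\it signed parameter} is a number $a\in\C^*$ together with a sign
$\ep_a=\pm1$. Multiplying $a$ by a constant does not change its sign. The
{\it grid} of $a$ consists of the points $\xi_\mu(a)\in T_X$ with
\begin{equation}\label{grid}
x_i=\bigl(at^{i-1}q^{\mu_i}\bigr)^{(-1)^i\ep_a},\qquad i=1,\ldots,r.
\end{equation}
The last coordinate $x_N$ is determined by the product $X$. We use this notation
for all $\mu\in\Z^r$.

\begin{lem}\label{unisolvent}
The map $F\mapsto\bigl(F(\xi_\mu(a))\bigr)_{\mu\in\Lambda_m}$ is an isomorphism
from $\Theta_m(X)$ onto $\C^{\Lambda_m}$.
\end{lem}
\begin{proof}
Put $c_{ij}=(at^{i-1}q^j)^{(-1)^i\ep_a}$. Then $\ell_{c_{ij}}(\xi_\nu(a))=0$ if
and only if $\nu_i=j$. For $\mu\in\Lambda_m$ and generic $c$ let
\[
F_\mu=\ell_c^{\,m-\mu_r}\prod_{i=1}^r\prod_{j=\mu_{i-1}}^{\mu_i-1}\ell_{c_{ij}}
\in\Theta_m(X).
\]
It is nonzero at $\xi_\nu(a)$ precisely when no $i$ satisfies
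$\mu_{i-1}\leq\nu_i<\mu_i$. For $\nu\in\Lambda$, induction on $i$ shows that this
is equivalent to $\nu\geq\mu$. So the map is surjective, and the dimensions
agree.
\end{proof}

\subsection{The difference operators}
Let $c_1,\ldots,c_4$ be signed parameters whose signs have product $(-1)^N$. Then
$d=-\frac12\sum_l\ep_{c_l}$ is an integer with the parity of $N$. For
$\sigma\in\{\pm1\}^N$ we write $y_i=x_i^{\sigma_i}$ and
$q^{\sigma/2}x=(q^{\sigma_1/2}x_1,\ldots,q^{\sigma_N/2}x_N)$.

\begin{defi}
The operator $D=D(c_1,c_2,c_3,c_4)$, which sends functions on $T_{q^{d/2}X}$ to
functions on $T_X$, is
\begin{equation}\label{D}
\begin{split}
(DF)(x)&=\sum_{\sigma_1+\cdots+\sigma_N=d}C_\sigma(x)F(q^{\sigma/2}x),\\
C_\sigma(x)&=\frac{\prod_{i<j,\ \sigma_i=\sigma_j}\theta(ty_iy_j)}
{\prod_{i<j,\ \sigma_i\neq\sigma_j}\theta(y_iy_j)}
\prod_{l=1}^4\ \prod_{i:\,\sigma_i=\ep_{c_l}}\theta(c_ly_i).
\end{split}
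\end{equation}
\end{defi}

\begin{prop}\label{Dprop}
{\bf (i)} If $t^{N-2}q^mc_1c_2c_3c_4=p$, then $D$ maps $\Theta_m(q^{d/2}X)$ into
$\Theta_m(X)$.

{\bf (ii)} Let $a$ be one of the four parameters. For $\mu\in\Lambda$,
\[
(DF)(\xi_\mu(a))=\sum_{\nu\in\Lambda,\ \nu\leq\mu}D_{\mu\nu}F(\xi_\nu(q^{1/2}a)).
\]
The diagonal entry is $D_{\mu\mu}=C_\sigma(\xi_\mu(a))$, where
$\sigma_i=(-1)^i\ep_a$ for $i\leq r$, and $\sigma_N=d+\ep_a$ for even $N$,
$\sigma_N=d$ for odd $N$.
\end{prop}
\begin{proof}
{\bf (i)} For $s=\pm1$ let $k_s$ be the number of $i$ with $\sigma_i=s$, and let
$P_s$ be the product of the parameters of sign $s$. There are $2-sd$ such
parameters, and $k_s-k_{-s}=sd$. Regard $C_\sigma$ as a function on $(\C^*)^N$.
If $\sigma_i=s$, then replacing $y_i$ by $py_i$ multiplies $C_\sigma$ by
\[
-t^{1-k_s}P_s^{-1}(x_1\cdots x_N)^{-s}.
\]
Hence the substitution in \eqref{level} multiplies $C_\sigma$ by
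$q^{m(\sigma_1-\sigma_2)/2}$, and each term of $DF$ satisfies \eqref{level}. The
sum is symmetric, with at most simple poles along the hypersurfaces
$x_i=p^kx_j$. The function $DF/\ell_c^m$ is invariant under the reflection
$(x_i,x_j)\mapsto(p^kx_j,p^{-k}x_i)$ in such a hypersurface, so it cannot have a
simple pole there.

{\bf (ii)} Given $\sigma$, put $e_i=0$ if $\sigma_i=(-1)^i\ep_a$ and $e_i=1$
otherwise, for $i\leq r$. Then $e$ determines $\sigma$, and
$q^{\sigma/2}\xi_\mu(a)=\xi_{\mu-e}(q^{1/2}a)$. Suppose $\mu-e\notin\Lambda$.
Either $\mu_1=0$ and $e_1=1$, and then $C_\sigma$ contains the factor
$\theta(ay_1)=\theta(1)$. Or $\mu_i=\mu_{i+1}$, $e_i=0$ and $e_{i+1}=1$ for some
$i\geq1$, and then it contains $\theta(ty_iy_{i+1})=\theta(1)$. In both cases the
term vanishes.
\end{proof}

\subsection{Minors of the vertex-IRF transformation}
Let $V(u)$ be the $N$-dimensional space of holomorphic functions on $\C^*$ with
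$f(pz)=u(-z)^{-N}f(z)$. The vertex-IRF transformation between Belavin's vertex
model and the $A_{N-1}^{(1)}$ IRF model \cite{JMO} is, up to normalization,
\[
\Phi_u(x):V(u)\rightarrow\C^N,\qquad f\mapsto(f(x_1),\ldots,f(x_N)).
\]
On $T_X$ its determinant is a constant multiple of
$\delta(x)=\prod_{i<j}x_j\theta(x_i/x_j)$. Let $\tau_i$ be the shift
$x_i\mapsto qx_i$. Hasegawa's \cite{H} $L$-operator for the vertex model is the
matrix $\Phi_v(x)^{-1}\mathrm{diag}(\tau_1,\ldots,\tau_N)\Phi_u(x)$, with the
shifts ordered to the right.

Let $E_k$ be the $k$-dimensional space spanned by the products
$\prod_{j=1}^{k-1}\theta(u_jz,tz/u_j)$, $u_j\in\C^*$. Put $k=(N+d)/2$, choose
bases $\phi_j$ of $E_k$ and $\psi_j$ of $E_{N-k}$, and let
\[
f_j(z)=\phi_j(z)\prod_{\ep_{c_l}=1}\theta(c_lz),\qquad
g_j(z)=z^{N-1}\psi_j(1/z)\prod_{\ep_{c_l}=-1}\theta(c_l/z).
\]
Counting theta factors shows that $f_j\in V(u)$ and $g_j\in V(v)$ for suitable
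$u,v$.

\begin{prop}
Up to a nonzero constant factor,
\[
D=\delta(x)^{-1}\det\Bigl(f_1(x_i)\tau_i^{1/2},\ldots,f_k(x_i)\tau_i^{1/2},
g_1(x_i)\tau_i^{-1/2},\ldots,g_{N-k}(x_i)\tau_i^{-1/2}\Bigr)_{i=1}^N.
\]
\end{prop}
\begin{proof}
Entries in different rows commute. Apply Laplace expansion along the first $k$
columns. Evaluate both minors by the determinant formula of type $C$, which
states that $\det(\phi_j(z_i))$ is a nonzero multiple of
$\prod_{i<j}z_j\theta(z_i/z_j,tz_iz_j)$, see \cite{RS}. The choice of rows
$\{i\,|\,\sigma_i=1\}$ then gives the term of \eqref{D} labeled by $\sigma$.
\end{proof}

So, up to a common shift of all the variables, $D$ is a $k\times k$ minor of the
$L$-operator. For $N=2$ and $d=0$ these are the Sklyanin difference operators,
which are the elliptic analogues of the twisted primitive elements, see
\cite{Ro}.

\section{Biorthogonal functions}

\subsection{The weight function}
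Let $\pi=(a_1,a_2,a_3,a_4,b,b';X)$ be a parameter set satisfying
\eqref{balance}. We give $a_1,a_2,a_3$ the sign $+1$ and $a_4,b,b'$ the sign
$-1$. Each of the six parameters $a$ then contributes
$\prod_i\Gamma(ax_i^{\ep_a})$ to the weight function $\Delta=\Delta_\pi$. We
abbreviate
\[
B=t^{N-2}b,\qquad B'=t^{N-2}b'.
\]

For a triple $A$ of signed parameters let $D_A=D(A,c)$, where
$c=pt^{2-N}/\prod_{a\in A}a$ and the sign of $c$ makes the product of the four
signs equal to $(-1)^N$. By Proposition \ref{Dprop}(i), $D_A1$ is a constant. If
$A$ consists of three of the six parameters, let $\pi_A$ be obtained from $\pi$
by multiplying the members of $A$ by $q^{1/2}$, the other three parameters by
$q^{-1/2}$, and $X$ by $q^{d/2}$. Let $D_A'$ be the operator attached to the
other three parameters of $\pi_A$. It sends functions on $T_X$ to functions on
$T_{q^{d/2}X}$.

\begin{lem}
The coefficients $C_\sigma$ of $D_A$ and $C'_\sigma$ of $D'_A$ satisfy
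\begin{equation}\label{pearson}
\Delta_\pi(x)C_\sigma(x)=
\Delta_{\pi_A}(q^{\sigma/2}x)C'_{-\sigma}(q^{\sigma/2}x).
\end{equation}
\end{lem}
\begin{proof}
The variables entering $C'_{-\sigma}(q^{\sigma/2}x)$ are $y_i'=q^{-1/2}/y_i$. The
quotient $\Delta_{\pi_A}(q^{\sigma/2}x)/\Delta_\pi(x)$ equals
\[
\prod_{\substack{i<j\\ \sigma_i=\sigma_j}}\frac{\theta(ty_iy_j)}{\theta(ty_i'y_j')}
\prod_{\substack{i<j\\ \sigma_i\neq\sigma_j}}\frac{\theta(y_i'y_j')}{\theta(y_iy_j)}
\cdot\frac{\prod_{a\in A}\prod_{\sigma_i=\ep_a}\theta(ay_i)}
{\prod_{a\notin A}\prod_{\sigma_i=-\ep_a}\theta(q^{-1/2}ay_i')}.
\]
It remains to compare the fourth parameters. By \eqref{balance} the fourth
parameter of $D_A'$ is $pq^{1/2}/c$, with sign $-\ep_c$. It contributes the
factors $\theta(p/cy_i)=\theta(cy_i)$ with $\sigma_i=\ep_c$, which are the factors
that $c$ contributes to $C_\sigma$.
\end{proof}

\subsection{Elliptic functions and their degrees}
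For a parameter $b$ of sign $-1$ put
\[
\Pi_m(b)=\prod_{i=1}^N(q^{-m}b/x_i)_m\in\Theta_m(X),\qquad
\cA_m(b)=\Theta_m(X)/\Pi_m(b).
\]
These are increasing spaces of symmetric elliptic functions on $T_X$. Their union
is denoted by $\cA(b)$. Directly from \eqref{D},
\begin{equation}\label{conj}
\Pi_m(b)\circ D(b,c_2,c_3,c_4)=D(q^{-m}b,c_2,c_3,c_4)\circ\Pi_m(q^{1/2}b).
\end{equation}
So if $b\in A$, then $D_A$ maps $\cA_m(q^{1/2}b)$ into $\cA_m(b)$.

For $\lambda\in\Lambda_m$ let $\zeta_\lambda(b)=\xi_\mu(q^{-m}b)$, with
$\mu_i=m-\lambda_{N-i}$. This point does not depend on $m$. By Lemma
\ref{unisolvent} the numbers
\[
f[\lambda]=\bigl(\Pi_m(b)f\bigr)(\zeta_\lambda(b)),\qquad\lambda\in\Lambda_m,
\]
are coordinates on $\cA_m(b)$. For $\lambda\in\Lambda_{m+1}$ the quotient
$\Pi_{m+1}(b)/\Pi_m(b)$ vanishes at $\zeta_\lambda(b)$ precisely when
$\lambda_r=m+1$. Hence the set $\{\lambda\,|\,f[\lambda]\neq0\}$ is independent
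of $m$.

\begin{defi}
A function $f\in\cA(b)$ has degree $\lambda$ if $f[\lambda]\neq0$, and $f[\mu]=0$
unless $\mu\leq\lambda$. It is called monic if $f[\lambda]=1$ for $m=\lambda_r$.
\end{defi}

By \eqref{conj} and Proposition \ref{Dprop}(ii), an operator $D_A$ with $b\in A$
is triangular in these coordinates. Its diagonal entries are nonzero, so it
preserves degrees.

For $f\in\cA_m(b)$ and $g\in\cA_m(b')$ we define
\begin{equation}\label{pairing}
\langle f,g\rangle_\pi=\frac{\int fg\,\Delta_\pi}{\int\Delta_\pi},
\end{equation}
integrating over $\{x\in T_X\,|\,|x_i|=|X|^{1/N}\}$ with respect to the invariant
measure. Here we first assume that $|t|\,|X|^{\pm2/N}<1$ and that
$|a|\,|X|^{\ep_a/N}<1$ for $a=a_1,\ldots,a_4,q^{-m}b,q^{-m}b'$. These conditions
define a connected domain of parameters, in which $p$ varies according to
\eqref{balance}. The integrals are holomorphic on this domain. The denominator is
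not identically zero, since $\Delta$ tends to $\prod_{i\neq j}(1-x_i/x_j)$ when
$q$, $t$ and the six parameters tend to zero at the same rate.

Let $b\in A$ and $b'\notin A$. Multiply \eqref{pearson} by
$f(q^{\sigma/2}x)g(x)$. If $t$ and the six parameters are small, the result is
holomorphic on a large neighborhood of the torus, so the torus may be translated
by $q^{\sigma/2}$. Summing over $\sigma$ gives
\begin{equation}\label{adjoint}
\int(D_Af)\,g\,\Delta_\pi=\int f\,(D_A'g)\,\Delta_{\pi_A},\qquad
f\in\cA_m(q^{1/2}b),\quad g\in\cA_m(b').
\end{equation}

\subsection{The eigenvalue problem}
For $\{j,k,l\}=\{1,2,3\}$ put
\[
M_j(b)=D_{\{b,\,a_j,\,a_4\}}\circ D_{\{q^{1/2}b,\,q^{-1/2}a_k,\,q^{-1/2}a_l\}}.
\]
The two factors have $d=0,0$ for even $N$, and $d=1,-1$ for odd $N$. So $M_j(b)$
maps $\cA(qb)$ to $\cA(b)$, both on $T_X$. We define
\[
L=M_2(b)M_3(b)^{-1}\quad\hbox{on }\cA(b),\qquad
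L'=M_3(b'/q)^{-1}M_2(b'/q)\quad\hbox{on }\cA(b').
\]
To $\lambda\in\Lambda$ we attach the numbers
\begin{equation}\label{spectral}
w_i=t^{i-1}q^{\lambda_i}\quad(1\leq i\leq r),\qquad
w_0=X\prod_{i=1}^rw_i^{(-1)^{r-i}}.
\end{equation}

\begin{prop}\label{eigen}
The operators $L$ and $L'$ preserve degrees. They have the same diagonal entries
$E_\lambda=m_2(\lambda)/m_3(\lambda)$, where
\[
m_j(\lambda)=\theta(\kappa_jw_0)
\prod_{\substack{1\leq i\leq r\\ i\ \mathrm{odd}}}\theta(a_ja_4w_i)
\prod_{\substack{1\leq i\leq r\\ i\ \mathrm{even}}}\theta(a_ka_lw_i/q),
\]
with $\kappa_j=a_ka_l/q$ for even $N$ and $\kappa_j=a_j$ for odd $N$. The
$E_\lambda$ are pairwise different.
\end{prop}
\begin{proof}
We show that the diagonal entry of $M_j(b)$ at $\lambda$ is $m_j(\lambda)$ times a
factor that does not depend on $j$. As $m_j(\lambda)$ does not involve $b$, this
gives the diagonal entries of both $L$ and $L'$.

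In the diagonal term of $D_{\{b,a,a'\}}$ at $\zeta_\lambda(b)$ we have
$y_{N-i}=B/w_i$ and $\sigma_{N-i}=(-1)^{r-i}$ for $1\leq i\leq r$. For even $N$
this also holds for $i=0$. For odd $N$ we have $x_N=w_0$ and $\sigma_N=d$. The
fourth parameter is $c=p/aa'B$, so $\theta(cB/w_i)=\theta(aa'w_i)$. This factor
occurs when $\sigma_{N-i}=\ep_c$, that is, when $(-1)^i=\ep_a\ep_{a'}$. So the
fourth parameters of the two factors of $M_j(b)$ contribute $m_j(\lambda)$,
except for the factor $\theta(a_jw_0)$ when $N$ is odd. That factor is the
contribution of $a_j$ at $x_N$. The remaining contributions of $a_1,a_2,a_3$ are
$\theta(a_1B/w_i,a_2B/w_i,a_3B/w_i)$ with $r-i$ even. These, and all other
factors, are independent of $j$.

Finally, the zeros and poles of $E_\lambda$ as a function of $a_1,\ldots,a_4$
determine $w_1,\ldots,w_r$, and hence $\lambda$.
\end{proof}

\begin{defi}
$R_\lambda\in\cA(b)$ and $R'_\lambda\in\cA(b')$ are the eigenfunctions of degree
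$\lambda$ of $L$ and $L'$. They are taken monic unless stated otherwise.
\end{defi}

These functions depend meromorphically on the parameters, and $R_0=R'_0=1$. Using
\eqref{adjoint} twice, we see that $M_j(b'/q)$ is adjoint to $M_j(b)$. The weight
function on the other side has $(b,b')$ replaced by $(qb,b'/q)$, for each $j$.
Hence $\langle Lf,g\rangle=\langle f,L'g\rangle$, and
\begin{equation}\label{orth}
\langle R_\lambda,R'_\mu\rangle=0,\qquad\lambda\neq\mu.
\end{equation}
In particular $\langle f,1\rangle$ is the coefficient of $R_0$ in the expansion
of $f$. Let $\pi^\sharp$ be obtained from $\pi$ by replacing $(b,b')$ by
$(q^mb,q^{-m}b')$, and put $u=\Pi_m(b')/\Pi_m(q^mb)$. Then
$\Delta_\pi=u\Delta_{\pi^\sharp}$, so that
\begin{equation}\label{sharp}
\langle f,g\rangle_\pi=
\langle ufg,1\rangle_{\pi^\sharp}/\langle u,1\rangle_{\pi^\sharp},\qquad
f\in\cA(b),\quad g\in\cA_m(b'),
\end{equation}
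where $ufg\in\cA(q^mb)$. This continues the pairing meromorphically to all
parameter values. The relations \eqref{orth} persist, and so does \eqref{adjoint}
in the form $\langle D_Af,g\rangle_\pi=\gamma\langle f,D'_Ag\rangle_{\pi_A}$ with
$\gamma=D_A1/D'_A1$.

We call the replacement of two of the six parameters $a,a'$ by $pa,a'/p$ a
{\it period shift}.

\begin{lem}\label{period}
A period shift does not change the spaces $\cA_m(b)$ and $\cA_m(b')$, degrees,
the lines $\C R_\lambda$ and $\C R'_\lambda$, the pairing, or the values of an
elliptic function on a grid. It changes each $D_A$ by a constant factor.
\end{lem}
\begin{proof}
Grid points move by periods, and $\Pi_m(b)$ changes by a constant factor because
$\prod_ix_i$ is fixed. The same holds for the function $u$ in \eqref{sharp}. Put
$Y_s=\prod_{\sigma_i=s}y_i$, so $Y_1=XY_{-1}$. Multiplying a parameter of sign
$s$ by $p$ multiplies $C_\sigma$ by $Y_s^{-1}$ times a constant independent of
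$\sigma$. The product of the four parameters of $D_A$ is unchanged, so the powers
of $Y_{\pm1}$ cancel. The other statements follow.
\end{proof}

We shall combine this with the following fact. A meromorphic function on $\C^*$
with $\phi(pz)=\phi(z)$ is constant if it takes the same value at infinitely many
of the points $q^kz_0$, $k\in\Z$.

\subsection{The terminating cases}
Let $a$ be one of $a_1,\ldots,a_4$. Write $\xi_0(a)=z$ and
$\xi_\mu(a)=(q^{h_1}z_1,\ldots,q^{h_N}z_N)$, and define
\begin{equation}\label{W}
W_\mu(a)=\prod_{i<j}\frac{(tz_iz_j)_{h_i+h_j}(t/z_iz_j)_{-h_i-h_j}}
{(z_i/z_j)_{h_i-h_j}(z_j/z_i)_{h_j-h_i}}
\prod_{e}\prod_{i=1}^N(ez_i^{\ep_e})_{\ep_eh_i},
\end{equation}
where $e$ runs through the six parameters. This is the limit of
$\Delta(q^hx)/\Delta(x)$ as $x\rightarrow z$. It contains the factors
$(1)_{\mu_{i-1}-\mu_i}$ for $1\leq i\leq r$, so it vanishes for
$\mu\in\Z^r\setminus\Lambda$.

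For $s\in\Z_{\geq0}$ we consider the hypersurface
\begin{equation}\label{trunc}
aa't^{N-2}=q^{-s}
\end{equation}
in the parameter space, where $(a,a')$ is $(a_1,a_4)$ or $(a_2,b')$ for even $N$,
and $(a_2,a_3)$ for odd $N$. In each case $\ep_a\ep_{a'}=(-1)^r$, so $W_\mu(a)$
contains the factor $(aa't^{r-1})_{\mu_r}=(q^{-s})_{\mu_r}$. At a generic point of
\eqref{trunc}, $W_\mu(a)$ is therefore nonzero precisely for $\mu\in\Lambda_s$.

\begin{prop}\label{discrete}
At a generic point of \eqref{trunc} the functions $R_\lambda$ are regular, and
\[
\langle f,1\rangle=J(f)/J(1),\qquad
J(f)=\sum_{\mu\in\Lambda_s}W_\mu(a)f(\xi_\mu(a)).
\]
If $a'\neq b'$, then the $R'_\lambda$ are regular as well, and
$\langle f,g\rangle=J(fg)/J(1)$.
\end{prop}
\begin{proof}
None of the triples used in $M_2$ and $M_3$ contains both $a$ and $a'$. The
diagonal entries of $M_2(b)$ and $M_3(b)$ thus remain finite and nonzero, and the
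$E_\lambda$ remain different. So the $R_\lambda$ are regular. For $a'\neq b'$ the
same applies to the $R'_\lambda$.

Let $A$ be any triple among the six parameters, with $s\geq1$ if $a,a'\in A$. Then
$\pi_A$ satisfies \eqref{trunc} with $s-1$, $s$ or $s+1$ in place of $s$. Denote
its grid, weights and sum by $\xi^A_\nu$, $W^A_\nu$ and $J_A$. Let $\rho$ be the
sign vector with $q^{\rho/2}\xi_0(a)=\xi_0^A$. It exists by Proposition
\ref{Dprop}(ii), applied to $D_A$ if $a\in A$ and to $D'_A$ otherwise. The numbers
$C_\rho(\xi_0(a))$ and $C'_{-\rho}(\xi^A_0)$ are nonzero. Indeed, the only factors
specialized by \eqref{trunc} have the form $\theta(q^{-s}t^k)$, when $a,a'\in A$,
or $\theta(q^{-s-1}t^k)$, when $a,a'\notin A$. Divide \eqref{pearson} for
$(q^hx,\sigma)$ by \eqref{pearson} for $(x,\rho)$ and let $x\rightarrow\xi_0(a)$.
This gives
\[
\frac{W_\mu(a)C_\sigma(\xi_\mu(a))}{C_\rho(\xi_0(a))}=
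\frac{W^A_\nu C'_{-\sigma}(\xi^A_\nu)}{C'_{-\rho}(\xi_0^A)},\qquad
\xi_\nu^A=q^{\sigma/2}\xi_\mu(a),
\]
for all $\mu\in\Z^r$. Multiplying by $f(\xi^A_\nu)$ and summing over $\mu$ and
$\sigma$, we obtain
\begin{equation}\label{Jrec}
J(D_Af)=\gamma_AJ_A(f),\qquad
\gamma_A=\frac{C_\rho(\xi_0(a))}{C'_{-\rho}(\xi^A_0)}\,D'_A1\neq0.
\end{equation}

Take $f=1$ and $a,a'\in A$. Since $J(1)=1$ for $s=0$, induction on $s$ gives
$J(1)\neq0$. Next apply \eqref{Jrec} to the factors of $M_2(b)$ and $M_3(b)$. It
follows that $J\circ L$ is a multiple of $J$, and evaluation at $1$ shows that the
multiple is $E_0$. Hence $J(R_\lambda)=0$ for $\lambda\neq0$, which proves the
first formula. The second follows from \eqref{sharp}, because the weights for
$\pi$ are the weights for $\pi^\sharp$ multiplied by
$u(\xi_\mu(a))/u(\xi_0(a))$.
\end{proof}

\begin{thm}\label{main1}
Let $N\geq2$ and let the parameters be generic.

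{\bf a.} The functions $R_\lambda$ and $R'_\lambda$
\textup{(}$\lambda\in\Lambda$\textup{)} are bases of $\cA(b)$ and $\cA(b')$, and
$\langle R_\lambda,R'_\mu\rangle\neq0$ if and only if $\lambda=\mu$. Up to scalar
factors they are the only functions of degree $\lambda$ with this property. In
particular, up to scalar factors, $R_\lambda$ is symmetric in $a_1,a_2,a_3$, and
$R'_\lambda$ is obtained from $R_\lambda$ by interchanging $b$ and $b'$.

{\bf b.} For each of the six triples $A=\{b,a_i,a_j\}$, the operator $D_A$ maps
$R_\lambda(\,\cdot\,;\pi_A)$ to a nonzero multiple of $R_\lambda(\,\cdot\,;\pi)$.
\end{thm}
\begin{proof}
{\bf a.} The functions are bases by triangularity. Specialize to \eqref{trunc}
with $a'\neq b'$. By Lemma \ref{unisolvent} and Proposition \ref{discrete} the
pairing between $\cA_s(b)$ and $\cA_s(b')$ is then nondegenerate. So it is
nondegenerate for generic parameters, and \eqref{orth} gives
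$\langle R_\lambda,R'_\lambda\rangle\neq0$. A function of degree $\lambda$ in
$\cA(b)$ is a linear combination of the $R_\mu$ with $\mu\leq\lambda$. It is
therefore a multiple of $R_\lambda$ as soon as it is orthogonal to all functions
in $\cA(b')$ of degree $\mu<\lambda$. This, and the same argument for
$R'_\lambda$, proves uniqueness. The symmetries are those of \eqref{weight}.

{\bf b.} The image has degree $\lambda$. It is orthogonal to the functions of
degree $\mu<\lambda$ by \eqref{adjoint}, since $D'_A$ preserves degrees.
\end{proof}

\section{Duality and quadratic norms}

In the rest of the paper $N=2n$ is even. All operators that occur have $d=0$, so
$X$ is never shifted. Let $a$ have sign $+1$. Up to the order of the coordinates,
\begin{equation}\label{evengrid}
\xi_\lambda(a)=\Bigl((aw_i)^{(-1)^i}\Bigr)_{i=0}^{r},\qquad
\zeta_\lambda(b)=\xi_\lambda(a)\quad\hbox{if }aB=1,
\end{equation}
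with $w_i$ as in \eqref{spectral}.

\subsection{Interpolation functions}
Let $a$ and $b$ have signs $+1$ and $-1$. For $c\in\C^*$ put
\[
D_c=D(q^{-1/2}a,\,q^{-1/2}b,\,q^{1/2}c,\,pq^{1/2}/aBc):
\cA(b)\rightarrow\cA(q^{-1/2}b),
\]
with signs $+,-,+,-$, and
\[
e_\lambda(c)=\prod_{\substack{0\leq i\leq r\\ i\ \mathrm{even}}}\theta(acw_i)
\prod_{\substack{0\leq i\leq r\\ i\ \mathrm{odd}}}\theta(Bc/w_i).
\]

\begin{prop}\label{interp}
There is a unique monic $R^*_\lambda(a,b)\in\cA(b)$ of degree $\lambda$ that
vanishes at $\xi_\mu(a)$ for all $\mu\in\Lambda$ with $\mu\not\geq\lambda$. It does
not vanish at $\xi_\lambda(a)$. The operator $D_c$ maps it to a multiple of
$R^*_\lambda(q^{-1/2}a,q^{-1/2}b)$, and
\begin{equation}\label{pencil}
D_c^{-1}D_{\tilde c}\,R^*_\lambda(a,b)=
\frac{e_\lambda(\tilde c)}{e_\lambda(c)}R^*_\lambda(a,b).
\end{equation}
It is regular at generic points of $aB=1$, and there $R^*_\lambda(a,b)[\mu]=0$ for
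$\mu\neq\lambda$.
\end{prop}
\begin{proof}
We use two coordinate systems on $\cA_m(b)$: the values $f(\xi_\mu(a))$ and the
numbers $f[\mu]$. By Proposition \ref{Dprop}(ii), $D_c$ is triangular in both,
with respect to opposite orders. In the first system the diagonal term has the
variables $y=q^{-1/2}aw_i$, with signs $(-1)^i$. In the second it has the
variables $y=q^{-1/2}B/w_i$, with signs $-(-1)^i$. Using $\theta(p/z)=\theta(z)$,
the factors that depend on $c$ have the product $e_\lambda(c)$ in both cases.

Hence $D_c^{-1}D_{\tilde c}$ has the diagonal entries
$e_\lambda(\tilde c)/e_\lambda(c)$ in both systems. They are pairwise different,
because the zeros of $e_\lambda$ determine $\lambda$. The eigenfunction labeled by
$\lambda$ is therefore triangular in both systems, which proves existence.

Expand any function with the stated properties in this eigenbasis. Its degree
allows only labels $\nu\leq\lambda$, and its vanishing allows only labels
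$\nu\geq\lambda$. This proves uniqueness, and hence independence of $c,\tilde c$.
Since $D_c$ preserves both properties, it also gives the action of $D_c$.

At generic points of $aB=1$ the diagonal entries of $D_c$ are still nonzero, as
the only specialized factors are $\theta(1/qw_i)$ in the second system. The
eigenvalues are still different. The last statement then follows from
\eqref{evengrid}.
\end{proof}

By uniqueness, the line $\C R^*_\lambda(a,b)$ does not change when $a$ or $b$ is
multiplied by $p$.

\begin{lem}\label{closing}
At a generic point of $a_2B'=1$ there are nonzero constants $v_\mu$ with
\[
\langle f,R^*_\mu(a_2,b')\rangle=v_\mu f(\xi_\mu(a_2)),\qquad f\in\cA(b),
\]
and $R_\lambda=R^*_\lambda(a_2,b)$.
\end{lem}
\begin{proof}
The parameter set $\pi^\sharp$ satisfies \eqref{trunc} for $(a_2,b')$, with $s=m$.
Moreover $\xi_\nu(a_2)=\zeta_\nu(b')$, so on this grid $u$ is nonzero only for
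$\nu=0$. By \eqref{sharp} and Proposition \ref{discrete}, $\langle f,g\rangle$ is a
linear combination of the products $f(\xi_\nu(a_2))g[\nu]$, $\nu\in\Lambda_m$, with
nonzero coefficients. Proposition \ref{interp} now gives the first claim.

If $\mu\not\geq\lambda$, then $R_\lambda$ is orthogonal to $R^*_\mu(a_2,b')$ for
generic parameters by \eqref{orth}. This remains true on $a_2B'=1$ by continuity.
So $R_\lambda$ has the properties that characterize $R^*_\lambda(a_2,b)$.
\end{proof}

For a further parameter $e$ of sign $+1$ we put
\[
K_{\lambda\mu}(a,b;e)=
\frac{R^*_\lambda(a,b)(\xi_\mu(e))}{R^*_\lambda(a,b)(\xi_0(e))}.
\]

\begin{prop}\label{symmetry}
The denominator of $K_{\lambda\mu}$ is not identically zero, and
\[
K_{\lambda\mu}(a,b;e)=K_{\mu\lambda}(e/z,\,t^{2-N}/ez;\,za)\qquad
\hbox{if }z^2aB=1.
\]
\end{prop}
\begin{proof}
Consider $G_{\lambda\mu}=\langle R^*_\lambda(a_1,b),R^*_\mu(a_2,b')\rangle$. By
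Lemma \ref{closing},
\begin{equation}\label{Gclosing}
G_{\lambda\mu}=v_\mu R^*_\lambda(a_1,b)(\xi_\mu(a_2))\qquad\hbox{on }a_2B'=1.
\end{equation}
Interchanging $(\lambda,a_1,b)$ and $(\mu,a_2,b')$ gives the corresponding formula
on $a_1B=1$. In particular $G_{0\mu}$ and $G_{\lambda0}$ are not identically zero,
and we can form
\[
H_{\lambda\mu}=\frac{G_{\lambda\mu}G_{00}}{G_{\lambda0}G_{0\mu}}.
\]

Let $A=\{b,a_1,a_3\}$ or $A=\{b,a_1,a_4\}$. By Proposition \ref{interp} both $D_A$
and $D'_A$ act diagonally on the interpolation functions in $G$. By
\eqref{adjoint}, passing from $\pi$ to $\pi_A$ only rescales the rows and the
columns of $G$, so it does not change $H$. The two steps together give the case
$z=q$ of the substitution
\[
(a_1,b,a_2,b')\mapsto(za_1,zb,a_2/z,b'/z).
\]
By Lemma \ref{period}, $H$ is also invariant for $z=p$. So it is invariant for all
$z\in\C^*$.

The orbits of this substitution are transversal to $a_2B'=1$, so $H$ is finite at
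generic points of that hypersurface. There $G_{\lambda\lambda}\neq0$, because
$R^*_\lambda(a_1,b)(\xi_\lambda(a_2))$ is nonzero for $a_2=a_1$. Hence
$G_{\lambda0}\neq0$ there, which is the first claim. By \eqref{Gclosing} we have
$H_{\lambda\mu}=K_{\lambda\mu}(a_1,b;a_2)$ on $a_2B'=1$, and likewise
$H_{\lambda\mu}=K_{\mu\lambda}(a_2,b';a_1)$ on $a_1B=1$. The substitution with
$z^2a_1B=1$ takes the first hypersurface to the second.
\end{proof}

\subsection{The dual parameters}
Define $\widehat\pi$, with the same signs and the same $X$ as $\pi$, by
\[
\widehat a_1=\sqrt{a_1a_2a_3a_4/pq},\qquad
\widehat a_1\widehat a_j=a_1a_j\quad(j=2,3,4),\qquad
\widehat b/\widehat a_1=b/a_1,\qquad\widehat b'/\widehat a_1=b'/a_1.
\]
It satisfies \eqref{balance}, and $\widehat a_1^{\,2}=1/BB'$. The choice of square
root is immaterial, since negating all six parameters amounts to $x\mapsto-x$. A
hat on any other object means that it is formed with $\widehat\pi$.

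By Lemma \ref{closing} and Proposition \ref{symmetry}, $R_\lambda(\xi_0(a_1))$ is
not identically zero. The same holds for $R'_\lambda$ by Theorem \ref{main1}. For
the rest of this section we normalize
\[
R_\lambda(\xi_0(a_1))=R'_\lambda(\xi_0(a_1))=1.
\]

\begin{thm}\label{main2}
Let $N$ be even and $\lambda,\mu\in\Lambda$.

{\bf a.} \textup{(}Duality.\textup{)}
$R_\lambda(\xi_\mu(a_1))=\widehat R_\mu(\xi_\lambda(\widehat a_1))$.

{\bf b.} \textup{(}Quadratic norms.\textup{)} With $\widehat W_\lambda$ the product
\eqref{W} for the parameters $\widehat\pi$ and the grid of $\widehat a_1$,
\[
\langle R_\lambda,R'_\mu\rangle=\delta_{\lambda,\mu}\big/\widehat W_\lambda.
\]
\end{thm}
\begin{proof}
{\bf a.} Put $S_{\lambda\mu}=R_\lambda(\xi_\mu(a_1))$. We regard $S$ as a matrix
indexed by $\Lambda_m$, and we have to show that $S=\widehat S^T$.

First let $a_2B'=1$, so that also $\widehat a_2\widehat B'=1$. By Lemma
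\ref{closing}, $S_{\lambda\mu}=K_{\lambda\mu}(a_2,b;a_1)$ and
$\widehat S_{\mu\lambda}=K_{\mu\lambda}(\widehat a_2,\widehat b;\widehat a_1)$. The
number $z=\widehat a_1/a_2$ satisfies $z^2a_2B=1$, $\widehat a_2=a_1/z$ and
$\widehat b=t^{2-N}/a_1z$. So $S=\widehat S^T$ by Proposition \ref{symmetry}.

For general parameters write
\[
R_\lambda=\sum_{\kappa\leq\lambda}Q_{\lambda\kappa}R^*_\kappa(a_1,b),\qquad
U_{\kappa\mu}=R^*_\kappa(a_1,b)(\xi_\mu(a_1)).
\]
Then $Q_{\lambda0}=1$ and $S=QU$, where $Q$ is lower triangular and $U$ is upper
triangular and invertible. The matrices $U$ and $\widehat U$ depend on the six
parameters only through $a_1,b,b'$.

For $j=2,4$ let $\pi^j$ be obtained from $\pi$ by replacing $(a_j,a_3)$ by
$(qa_j,a_3/q)$. There is a parameter set $\omega$ with
$\pi=\omega_{\{b,a_1,a_3\}}$ and $\pi^j=\omega_{\{b,a_1,a_j\}}$. The two
corresponding operators are the operators $D_{a_3/q}$ and $D_c$ of \S 4.1 for the
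pair $(a_1,b)$, where $c=a_2$ if $j=2$ and $c=p/a_1a_4B$ if $j=4$. By Theorem
\ref{main1}{\bf b}, $R_\lambda(\,\cdot\,;\pi^j)$ is a multiple of
$D_c^{-1}D_{a_3/q}R_\lambda(\,\cdot\,;\pi)$. Using \eqref{pencil} and
$Q_{\lambda0}=1$ we get
\begin{equation}\label{Qrec}
Q(\pi^j)=Q(\pi)Z,\qquad
Z=\mathrm{diag}\left(\frac{e_\kappa(a_3/q)\,e_0(c)}
{e_0(a_3/q)\,e_\kappa(c)}\right).
\end{equation}
The matrix $Z$ depends on the six parameters only through the products $a_1a_i$
and $ba_i$ with $i=2,3,4$. These have the same values for $\widehat\pi$, so
$\widehat Q(\pi^j)=\widehat Q(\pi)Z$ with the same $Z$.

Suppose that $QU=\widehat U^T\widehat Q^T$ at $\pi$. By triangularity there is a
diagonal matrix $\Omega$ with $Q=\widehat U^T\Omega$ and $\widehat Q^T=\Omega U$.
At $\pi^2$ both $S$ and $\widehat S^T$ then equal $\widehat U^T\Omega ZU$. So
duality holds at generic points of $a_2B'=q^k$ for all $k\geq0$. Now vary $a_2$,
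keeping $a_2a_3$ and the other parameters fixed. The entries of $S-\widehat S^T$
are invariant under $a_2\mapsto pa_2$ by Lemma \ref{period}. Hence they vanish
identically.

{\bf b.} We vary $a_4$, keeping $a_3a_4$ and the other parameters fixed and
generic. Consider the points where $a_1a_4t^{N-2}=q^{-s}$. There $\widehat\pi$
satisfies the same relation.

We first check that the normalized $R_\lambda$ with $\lambda\in\Lambda_s$ are
regular at such a point. The entries of $Q$ are invariant under $a_4\mapsto pa_4$,
so they are regular at $a_1a_4t^{N-2}=q^{-k}$ for all large $k$. Formula
\eqref{Qrec} with $j=4$ leads from $k+1$ to $k$. The only factor in the
denominator of $Z$ that can vanish is $\theta(q^{\kappa_r-k-1})$, and it is nonzero
for $\kappa_r\leq s\leq k$. This proves the claim, and it applies equally to
$\widehat\pi$.

Let $W_\mu=W_\mu(a_1)$. Proposition \ref{discrete} for $\widehat\pi$, together
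with part {\bf a}, gives
\[
\sum_{\kappa\in\Lambda_s}\widehat W_\kappa R_\kappa(\xi_\mu(a_1))=
\widehat J(\widehat R_\mu)=\widehat J(1)\,\delta_{\mu,0},\qquad\mu\in\Lambda_s.
\]
Fix $\lambda$, and take $s\geq\lambda_r$ so large that the normalized $R'_\lambda$
is regular. Multiply by $W_\mu R'_\lambda(\xi_\mu(a_1))$ and sum over $\mu$. By
Proposition \ref{discrete} and \eqref{orth},
\[
\widehat W_\lambda\langle R_\lambda,R'_\lambda\rangle=\widehat J(1)/J(1).
\]
The case $\lambda=0$ shows that the right hand side is $1$.

Finally, a period shift multiplies $\Delta$ by a function that is invariant under
$(x_i,x_j)\mapsto(qx_i,x_j/q)$, because $\Gamma(pz)/\Gamma(z)$ is the theta
function with nome $q$. So it does not change the weights \eqref{W}. By Lemma
\ref{period}, $\widehat W_\lambda\langle R_\lambda,R'_\lambda\rangle$ is then
invariant under $a_4\mapsto pa_4$. It equals $1$ for all large $s$, hence
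identically.
\end{proof}

\begin{rema}
The eigenvalues in Proposition \ref{eigen} suggest that Theorem \ref{main2} also
holds for odd $N$, with $X$ replaced by $a_4/\widehat a_1X$ in $\widehat\pi$. We
have not proved this.
\end{rema}

\section{The $BC_n$ biorthogonal functions}

We recall what is needed from \cite{R1} and \cite{R2}, with Rains' parameter $t$
replaced by $t^2$. His difference operator is
\begin{equation}\label{DBC}
f\mapsto\sum_{\rho\in\{\pm1\}^n}\prod_{i=1}^n
\frac{\prod_{l=1}^4\theta(c_lz_i^{\rho_i})}{\theta(z_i^{2\rho_i})}
\prod_{i<j}\frac{\theta(t^2z_i^{\rho_i}z_j^{\rho_j})}
{\theta(z_i^{\rho_i}z_j^{\rho_j})}\,f(q^{\rho/2}z).
\end{equation}
His functions $\widetilde R_\kappa(z;t_0{:}t_1,t_2,t_3;u_0,u_1)$ are labeled by
partitions $\kappa_1\geq\cdots\geq\kappa_n\geq0$, and their parameters satisfy
$t^{4n-4}t_0t_1t_2t_3u_0u_1=pq$. They have the following properties.

{\bf (1)} Let $\mathcal{B}_m$ be the space of $BC_n$-symmetric elliptic functions
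$f$ for which $f\prod_i(q^{-m}u_0z_i,q^{-m}u_0/z_i)_m$ is holomorphic. The
$\widetilde R_\kappa$ with $\kappa_1\leq m$ form a basis of $\mathcal{B}_m$. For
$f=\widetilde R_\kappa$ and a partition $\nu$ with $\nu_1\leq m$, this holomorphic
function vanishes at the point $z_i=u_0t^{2i-2}q^{-\nu_i}$ unless
$\nu\subseteq\kappa$.

{\bf (2)} Take three of the $c_l$ to be $u_0,t_i,t_j$ with $i\neq j$, and let
$t^{2n-2}c_1c_2c_3c_4=p$. Form $\widetilde R_\kappa$ with these three parameters
multiplied by $q^{1/2}$ and the other three by $q^{-1/2}$. The operator
\eqref{DBC} maps it to a multiple of $\widetilde R_\kappa$ with the original
parameters.

Choose $t^{1/2}$, put $\widetilde a=t^{-\ep_a/2}a$ for a signed parameter $a$, and
consider the embedding
\[
\iota:(\C^*)^n\rightarrow T_{t^{-n}},\qquad
\iota(z)=t^{-1/2}(z_1,z_1^{-1},\ldots,z_n,z_n^{-1}).
\]
We call $\lambda\in\Lambda$ {\it paired} if $\lambda_{2j}=\lambda_{2j+1}$ for
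$1\leq j<n$. In that case we put
$\lambda^\flat=(\lambda_{2n-1},\ldots,\lambda_3,\lambda_1)$. This is a bijection
onto the partitions with at most $n$ parts.

\begin{thm}\label{main3}
The monic functions $R_\lambda$ are regular at $X=t^{-n}$. If $\lambda$ is paired,
then $R_\lambda(\iota(z))$ is a nonzero multiple of
\[
\widetilde R_{\lambda^\flat}(z;\widetilde a_1{:}\widetilde a_2,\widetilde a_3,
\widetilde a_4;\widetilde b,\widetilde b').
\]
If $\lambda$ is not paired, then $R_\lambda\circ\iota=0$.
\end{thm}
\begin{proof}
For $X=t^{-n}$ we have $w_0\in t^{-1}q^{\Z}$, so the numbers $w_0,\ldots,w_r$ still
involve pairwise different powers of $t$. The proofs of Lemma \ref{unisolvent} and
Proposition \ref{eigen} therefore apply without change, and the $R_\lambda$ are
regular.

Consider \eqref{D} with $d=0$ at $x=\iota(z)$. Since $tx_{2i-1}x_{2i}=1$, a term
vanishes if $\sigma_{2i-1}=\sigma_{2i}=1$ for some $i$. As the signs add up to
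zero, the remaining terms have $\sigma_{2i-1}=-\sigma_{2i}=\rho_i$ for all $i$. The
variables $y$ with sign $s$ are then $t^{-s/2}z_i^{\rho_i}$, $1\leq i\leq n$. With
$Z_i=z_i^{\rho_i}$ we get
\[
C_\sigma(\iota(z))=\frac{\prod_{i<j}\theta(Z_iZ_j,\,t^2Z_iZ_j)}
{\prod_{i,j}\theta(Z_iZ_j)}\prod_{i=1}^n\prod_{l=1}^4\theta(\widetilde c_lZ_i),
\qquad q^{\sigma/2}\iota(z)=\iota(q^{\rho/2}z).
\]
So restriction along $\iota$ intertwines $D$ with the operator \eqref{DBC} for the
parameters $\widetilde c_l$. Restriction maps $\cA_m(b)$ into $\mathcal{B}_m$, with
$u_0=\widetilde b$.

If $\lambda$ is paired then $w_0=w_1/t$. By \eqref{evengrid}, $\zeta_\lambda(b)$ is
then a permutation of $\iota(z)$ with
$z_i=\widetilde b\,t^{2i-2}q^{-\lambda^\flat_i}$. By triangularity the functions
$R_\lambda\circ\iota$ with $\lambda\in\Lambda_m$ paired are linearly independent,
so they form a basis of $\mathcal{B}_m$. Hence $L$ induces an operator on
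$\mathcal{B}_m$ with the simple eigenvalues $E_\lambda$, $\lambda$ paired. It
follows that $R_\lambda\circ\iota=0$ for all other $\lambda$.

By {\bf (2)} the $\widetilde R_\kappa$ form an eigenbasis of the same operator. So
$R_\lambda\circ\iota$ is a multiple of $\widetilde R_{\kappa}$, where
$\lambda^\flat\mapsto\kappa$ is a permutation of the partitions with at most $n$
parts, each at most $m$. By {\bf (1)} we have $\lambda^\flat\subseteq\kappa$. A
permutation of a finite ordered set with this property is the identity.
\end{proof}

The parameters $\widetilde a_1,\ldots,\widetilde a_4,\widetilde b,\widetilde b'$
are subject only to Rains' balancing condition. So Theorem \ref{main3} gives his
full family and, by the limit transitions in \cite{R1}, the Koornwinder
polynomials with arbitrary parameters. For $n=1$ these are the Askey-Wilson
polynomials of \cite{Koo}, \cite{KR} and \cite{St}.

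\end{document}
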